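\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}

\title[A short proof of an infinite presentation]{A short proof of the infinite presentation for the mapping class group of a non-orientable surface with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kobayashi and Omori presented the mapping class group of every compact non-orientable surface with all Dehn twists and all crosscap pushing maps as generators. We deduce their theorem from Omori's earlier result for one boundary component by a short induction. The inductive step uses no finite presentation and comes down to counting generators of an abelian group.
\end{abstract}

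\maketitle

\section{Introduction}

For $g\geq 1$ and $n\geq 0$, write $N_{g,n}$ for the connected sum of $g$ projective planes with $n$ open disks removed. Its \emph{mapping class group} $\M(N_{g,n})$ consists of the diffeomorphisms that restrict to the identity on the boundary, taken up to isotopy. For orientable surfaces, Gervais~\cite{Gervais} and Luo~\cite{Luo} found presentations of the mapping class group in which every Dehn twist is a generator. Omori~\cite{Omori} found an analogue for $\M(N_{g,n})$ with $n\leq 1$, starting from the finite presentations of Paris--Szepietowski~\cite{PS} and Stukow~\cite{Stukow}.

Kobayashi and Omori~\cite{KO} extended Omori's theorem to all $n$ (Theorem~\ref{main}). They take the cases $n\leq 1$ from \cite{Omori}. For $n\geq 2$ they compute a finite presentation with about thirty additional families of relations, and derive each family from the infinite presentation. Later they treated the subgroup generated by Dehn twists~\cite{KO2}, from which Kobayashi~\cite{K2} obtained presentations for $\M(N_{g,n})$ with fewer relations. On this second route, boundary components are added by means of the Birman exact sequence and a presentation, by two-sided simple loops, for the group of orientation-preserving loops~\cite{K1}. That presentation is proved, following Putman~\cite{Putman}, by computing how generators of a mapping class group act on generators of the group of loops.

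The purpose of this paper is to prove Theorem~\ref{main} without either computation. Like \cite{KO}, we start from Omori's theorem, but we need it only for $n=1$. Otherwise we use the exact sequences for capping a boundary component and elementary surface topology. As in \cite{KO2,K1}, we induct on $n$, and the main task is to show that a certain group generated by simple loops is free. The new point is that this can be decided after abelianization. The group is a central extension of a free group of known rank, so it is free as soon as its abelianization has that many generators. We find these generators by two surgery arguments on curves, of the kind that goes back to Lickorish~\cite{Lickorish}.

Section~\ref{prelim} recalls the relations and the exact sequences. In Section~\ref{secmain} we state the theorem and reduce it to Proposition~\ref{key}, which is proved in Section~\ref{seckey}.

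\section{Preliminaries}\label{prelim}

A \emph{curve} is an oriented simple closed curve in the interior of a surface, and $c^{-1}$ is $c$ with its direction reversed. Isotopies fix the boundary. We often use the \emph{disk theorem}: any two embeddings of a disk in the interior of a connected non-orientable surface are ambient isotopic.

\subsection{Relations among Dehn twists}

Let $c$ be a two-sided curve and $\theta$ an orientation of its regular neighborhood. We write $t_{c;\theta}$ for the Dehn twist along $c$ that is right-handed for $\theta$, and $-\theta$ for the opposite orientation. When $c$ lies in a given oriented subsurface, we use that orientation and omit $\theta$.

If two curves $a$, $b$ cross exactly once in an oriented one-holed torus with boundary $\delta$, we have the \emph{$2$-chain relation} $(t_at_b)^6=t_\delta$. In an oriented four-holed sphere with boundary components $\delta_1,\dots,\delta_4$ we have the \emph{lantern relation}
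\[
t_{\delta_{12}}t_{\delta_{23}}t_{\delta_{13}}=t_{\delta_1}t_{\delta_2}t_{\delta_3}t_{\delta_4}.
\]
Here $\delta_{ij}$ separates $\delta_i\cup\delta_j$ from the other two boundary components, and the three curves $\delta_{ij}$ are in the usual position \cite[Section~5.1]{FM}.

\subsection{Relations involving crosscap pushing maps}

Let $\mu$ be a one-sided curve and $\alpha$ a curve that crosses it exactly once. The \emph{crosscap pushing map} $Y_{\mu,\alpha}$ drags a M\"obius band around $\mu$ once along $\alpha$; see \cite{Lickorish,Sz}. Collapsing $\mu$ to a point $x_\mu$ gives a new surface, on which $\alpha$ becomes a simple loop $\bar\alpha$ based at $x_\mu$. Up to isotopy, every simple loop at $x_\mu$ arises in this way. Exactly one of $\alpha$ and $\bar\alpha$ is one-sided.

Products of loops, like products of maps, are read from right to left. If each of the curves $\alpha,\beta,\gamma$ crosses $\mu$ exactly once, then
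\begin{equation}\label{product}
Y_{\mu,\gamma}=Y_{\mu,\alpha}Y_{\mu,\beta}\quad\text{whenever }\bar\gamma=\bar\alpha\bar\beta\text{ in the fundamental group}.
\end{equation}
If $\alpha$ is one-sided, orient an annular neighborhood of $\bar\alpha$, and let $\delta_1$ and $\delta_2$ be its boundary components on the right and on the left of $\bar\alpha$. Regard them as curves on the original surface, with the induced orientations $\theta_1$, $\theta_2$ of their neighborhoods. Then
\begin{equation}\label{twists}
Y_{\mu,\alpha}=t_{\delta_1;\theta_1}t_{\delta_2;\theta_2}^{-1}.
\end{equation}

\subsection{Capping a boundary component}\label{capping}

Let $n\geq 1$ and $S=N_{g,n-1}$. Fix an oriented disk $D\subset\operatorname{int}S$ with center $x$, and put $N=S-\operatorname{int}D\cong N_{g,n}$. Let $\kappa\colon\M(N)\to\M(S)$ be extension by the identity, and let $P=\ker\kappa$.

Call a two-sided curve $\gamma$ on $S$ \emph{based} if it meets $D$ in a diameter. A regular neighborhood of $\gamma\cup D$ is then an annulus, which we orient compatibly with $D$. Its boundary components on the right and on the left of $\gamma$ are curves on $N$, denoted by $\gamma_1$ and $\gamma_2$.

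When $n\geq 2$ we put $r=g+n-2$. By the classification of surfaces, we may then view $S$ as a disk with $r$ bands attached, \emph{exactly one of which is twisted}. We also fix an arc $\ell$ in $N$ from $\partial S$ to $\partial D$.

\begin{lem}\label{birman}
The map $\kappa$ is surjective, and $P$ is generated by $t_{\partial D}$ and the elements $t_{\gamma_1}t_{\gamma_2}^{-1}$ for based curves $\gamma$. If $n\geq 2$, then $t_{\partial D}$ has infinite order and $P/\langle t_{\partial D}\rangle$ is free of rank $2r-1$.
\end{lem}

\begin{proof}
Let $\pi^+\subset\pi_1(S,x)$ be the subgroup of orientation-preserving loops. Let $\M^+(S,x)$ be the group of mapping classes of $(S,x)$ that preserve the local orientation at $x$. We use the standard exact sequences
\begin{gather*}
1\longrightarrow\langle t_{\partial D}\rangle\longrightarrow\M(N)\longrightarrow\M^+(S,x)\longrightarrow 1,\\
\pi^+\stackrel{j}{\longrightarrow}\M^+(S,x)\longrightarrow\M(S)\longrightarrow 1.
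\end{gather*}
Here $j$ is point pushing, and $j(\gamma)=t_{\gamma_1}t_{\gamma_2}^{-1}$ for a based curve $\gamma$; see \cite{Birman,Korkmaz} and \cite[Section~2.3]{PS}. So $\kappa$ is onto and $P/\langle t_{\partial D}\rangle\cong j(\pi^+)$.

Let $n\geq 2$. The bands give a free basis $x_1,\dots,x_r$ of $\pi_1(S,x)$ in which only $x_1$ is one-sided. Hence $\pi^+$ is free on the $2r-1$ elements $x_1^2$, $x_i$, $x_1x_ix_1^{-1}$ $(2\leq i\leq r)$. Each of them is freely homotopic to a two-sided curve. Since point pushing realizes every inner automorphism of $\pi_1(S,x)$, each is represented by a based curve. Based curves also generate $\pi^+$ when $n=1$, because $\pi^+$ is a quotient of the corresponding group for $S$ with a disk removed.

Again let $n\geq2$. The map $t_{\partial D}^k$ changes the homotopy class of $\ell$, relative to its endpoints, by the $k$-th power of a non-trivial element of the free group $\pi_1(N)$. So $t_{\partial D}$ has infinite order. If we prolong $\ell$ to $x$, then $j(\gamma)$ changes its homotopy class in $S$ by $\gamma$. So $j$ is injective.
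\end{proof}

\section{Infinite presentation for $\M(N_{g,n})$}\label{secmain}

\begin{thm}[Kobayashi--Omori \cite{KO}]\label{main}
Let $g\geq 1$ and $n\geq 0$. Let $X$ be the set of all symbols $t_{c;\theta}$ and $Y_{\mu,\alpha}$, with $(c,\theta)$ and $(\mu,\alpha)$ on $N_{g,n}$ as in Section~\ref{prelim} and taken up to isotopy. Then $\M(N_{g,n})$ is presented by the generators $X$ and the following relations.
\begin{enumerate}
\item[(0)] $t_{c;\theta}=1$ if $c$ bounds a disk or a M\"obius band, and in all cases
\[
t_{c;\theta}=t_{c^{-1};\theta}=t_{c;-\theta}^{-1},\qquad
Y_{\mu,\alpha}=Y_{\mu,\alpha^{-1}}^{-1}=Y_{\mu^{-1},\alpha}.
\]
\item[(I)] The braid relations: for $f\in X$,
\[
ft_{c;\theta}f^{-1}=t_{f(c);f_*\theta},\qquad fY_{\mu,\alpha}f^{-1}=Y_{f(\mu),f(\alpha)}.
\]
\item[(II)] The $2$-chain relations.
\item[(III)] The lantern relations.
\item[(IV)] The relations \eqref{product}.
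\item[(V)] The relations \eqref{twists}.
\end{enumerate}
\end{thm}

In \cite{KO} each relation is written out for all choices of orientations; these variants agree with the ones above modulo (0).

For a compact connected non-orientable surface $F$, let $G(F)$ be the group with this presentation, and let $\varphi_F\colon G(F)\to\M(F)$ be the natural homomorphism. We must show that $\varphi_F$ is an isomorphism. An embedding $F'\hookrightarrow F$ carries relations to relations, so it induces a homomorphism $G(F')\to G(F)$ compatible with $\varphi_{F'}$ and $\varphi_F$. The base of our induction is the following result.

\begin{thm}[{Omori \cite[Theorem~3.1]{Omori}}]\label{omori}
The map $\varphi_{N_{g,1}}$ is an isomorphism for every $g\geq 1$.
\end{thm}

Omori fixes orientations once for each curve, which by (0) gives the same group.

We return to the notation of Section~\ref{capping} and write $G=G(N)$ and $\varphi=\varphi_N$. By induction on word length, the formulas in (I) hold for every $f\in G$, acting on curves through $\varphi(f)$. We refer to these formulas as (I) too. A boundary twist fixes the isotopy class of every $(c,\theta)$ and every $(\mu,\alpha)$, so
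\begin{equation}\label{central}
\varphi^{-1}\bigl(\langle t_{\partial D}\rangle\bigr)\text{ is central in }G.
\end{equation}
This use of the braid relations is familiar from the orientable case; compare \cite{Gervais}.

Let $L$ be the subgroup of $G$ generated by
\[
d=t_{\partial D}\qquad\text{and}\qquad\Delta(\gamma)=t_{\gamma_1}t_{\gamma_2}^{-1}\quad\text{for all based curves }\gamma.
\]
By (I) we have $f\Delta(\gamma)f^{-1}=\Delta(f(\gamma))$ for $f\in G$, so $L$ is normal. By Lemma~\ref{birman}, $\varphi(L)=P$. The next statement is proved in Section~\ref{seckey}.

\begin{prop}\label{key}
If $n\geq 2$, then $\varphi$ is injective on $L$.
\end{prop}

\subsection{Proof of Theorem~\ref{main} for $n\geq 2$}

Let $N'\cong N_{g,n-1}$ be the complement in $N$ of an open regular neighborhood of $\ell\cup\partial D$. Let $H$ be the image of $G(N')$ in $G$.

\begin{lem}\label{LH}
We have $G=LH$.
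\end{lem}

\begin{proof}
Since $L$ is normal, $LH$ is a subgroup. It contains every generator whose curves miss $\ell$. Suppose that a curve $c$ is transverse to $\ell$ and meets it. Let $\ell_0$ be the subarc of $\ell$ between $\partial D$ and the nearest point of $c\cap\ell$. Dragging $c$ along $\ell_0$ and across $D$ gives a curve $c'$ on $N$ with $|c'\cap\ell|=|c\cap\ell|-1$.

If $c$ is two-sided, a regular neighborhood of $c\cup\ell_0\cup D$ is an annulus containing $D$, whose boundary components are isotopic in $N$ to $c$ and $c'$. Thus $t_{c;\theta}\equiv t_{c';\theta'}$ modulo $L$ for a suitable $\theta'$. By induction on $|c\cap\ell|$, all twists lie in $LH$. By (V), so does every $Y_{\mu,\alpha}$ with $\alpha$ one-sided.

Now let $\alpha$ be two-sided. Then $\bar\alpha$ is one-sided, so the connected surface $S-\mu$ is non-orientable. Choose a diffeomorphism $h$ of $S$, isotopic to the identity, with $h(\mu)\subset\operatorname{int}N'$. By the disk theorem in $S-h(\mu)$, we may take $h$ to be the identity on $D$. Then $h|_N\in P=\varphi(L)$. After conjugating $Y_{\mu,\alpha}$ by an element of $L$, we may therefore assume that $\mu$ misses $\ell$.

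If $\alpha$ meets $\ell$, form $\alpha'$ as above. Then $\overline{\alpha'}=\bar\alpha\bar\beta$, where $\bar\beta$ follows $\bar\alpha$ to $\ell_0$, runs along $\ell_0$, circles $D$, and returns on a parallel path. This loop is simple and two-sided, so $\beta$ is one-sided and $Y_{\mu,\beta}\in LH$. By (IV), $Y_{\mu,\alpha}=Y_{\mu,\alpha'}Y_{\mu,\beta}^{-1}$. Induction on $|\alpha\cap\ell|$ finishes the proof.
\end{proof}

We now induct on $n$, starting from Theorem~\ref{omori}. The surface $S$ is obtained from $N'$ by attaching a disk along an arc of the boundary, so $\M(N')\to\M(S)$ is an isomorphism. By the inductive hypothesis, $\varphi_{N'}$ is an isomorphism as well. Hence $\kappa\varphi$ maps $H$ isomorphically onto $\M(S)$. Together with $\varphi(L)=\ker\kappa$, this shows that $\varphi$ is surjective.

By Lemma~\ref{LH}, an element of $\ker\varphi$ has the form $lh$ with $l\in L$ and $h\in H$. Applying $\kappa\varphi$ gives $h=1$, and then Proposition~\ref{key} gives $l=1$. \qed

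\subsection{Proof of Theorem~\ref{main} for closed surfaces}

Take $N=N_{g,1}$ and $S=N_{g,0}$. The homomorphism $\iota\colon G\to G(S)$ is onto, since the curves defining any generator can be isotoped off $D$. It kills $L$, since $\partial D$ bounds a disk in $S$ and $\gamma_1\cup\gamma_2$ bounds an oriented annulus. By Theorem~\ref{omori} and Lemma~\ref{birman}, the map $\varphi_S\iota=\kappa\varphi$ is onto and has kernel $L$. So $\varphi_S$ is an isomorphism. \qed

\section{Proof of Proposition~\ref{key}}\label{seckey}

In this section $n\geq 2$. Let $A$ be the abelianization of $L/\langle d\rangle$, written additively. Our aim is to generate $A$ by $2r-1$ elements.

\subsection{Relations in the abelianization}

Let $c$ be a two-sided curve on $S$ and $\theta$ an orientation of its neighborhood. By the disk theorem, $(c,\theta)$ is isotopic in $S$ to a based curve $\gamma$ whose neighborhood is oriented compatibly with $D$. Define $[c,\theta]\in A$ to be the class of $\Delta(\gamma)$.

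This does not depend on the choice of $\gamma$. Indeed, if $\gamma'$ is another choice, some diffeomorphism $h$ of $S$ isotopic to the identity carries $\gamma$ to $\gamma'$ and respects the orientations of their neighborhoods. After sliding along $\gamma'$, we may assume that $h$ fixes $x$. It then preserves the local orientation at $x$, so we may take it to be the identity on $D$. Thus $h|_N\in P=\varphi(L)$, and by (I) the elements $\Delta(\gamma)$ and $\Delta(\gamma')$ are conjugate in $L$.

The elements $[c,\theta]$ therefore depend only on isotopy classes in $S$, and they generate $A$. Inside an oriented subsurface we again omit $\theta$. Parts (c) and (d) of the next lemma are abelianized forms of relations in \cite[Section~5.2]{KO}, where they are credited to Johnson. We include their short proofs.

\begin{lem}\label{rel}
The following hold in $A$.
\begin{enumerate}
\item[(a)] $[c^{-1},\theta]=-[c,\theta]$, and $[c,\theta]=0$ if $c$ bounds a disk in $S$.
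\item[(b)] $[c,\theta]=[c,-\theta]$ if $c$ bounds a M\"obius band in $S$.
\item[(c)] $[\delta_1]+[\delta_2]+[\delta_3]=0$ if $\delta_1\cup\delta_2\cup\delta_3$ is the oriented boundary of an oriented pair of pants in $S$.
\item[(d)] $[t_a(b)]=[a]+[b]$ if $a$ and $b$ meet exactly once in an oriented one-holed torus in $S$, with $b$ crossing $a$ from right to left.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Reversing a based curve $\gamma$ exchanges $\gamma_1$ and $\gamma_2$. If $\gamma$ bounds a disk, then one of $\gamma_1,\gamma_2$ bounds a disk in $N$ and the other is parallel to $\partial D$, so $\Delta(\gamma)=d^{\pm1}$.

In the remaining parts we first isotope the subsurface so that its interior contains $D$. In (c) and (d) we also make its orientation agree with that of $D$.

(b) Let $M$ be the M\"obius band. For either choice of $\theta$, there is an arc in $M$ from $c$ to $D$ along which $\theta$ matches the orientation of $D$. A regular neighborhood in $M$ of the union of $c$, this arc and $D$ is an annulus. Its second boundary component bounds a M\"obius band in $N$, so has trivial twist by (0). Hence $[c,\theta]$ is represented by $t_{c;\theta}$ if $M$ lies on the left of $c$, and by $t_{c;\theta}^{-1}$ if it lies on the right. Reversing $\theta$ both exchanges left and right and inverts $t_{c;\theta}$.

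(c) Apply the lantern relation with $\delta_4=\partial D$. By (I), each $t_{\delta_i}$ commutes with all the twists involved, so
\[
(t_{\delta_{12}}t_{\delta_3}^{-1})(t_{\delta_{23}}t_{\delta_1}^{-1})(t_{\delta_{13}}t_{\delta_2}^{-1})=d.
\]
The three factors represent $-[\delta_3]$, $-[\delta_1]$ and $-[\delta_2]$.

(d) We may assume that $a$ and $b$ are based and cross at $x$. The map $\varphi(\Delta(b))$ pushes $D$ once along $b$, and this carries $a_1$ to $a_2$ up to isotopy. So $\Delta(b)t_{a_1}=t_{a_2}\Delta(b)$ by (I), and
\[
\Delta(a)\Delta(b)=t_{a_1}t_{a_2}^{-1}\Delta(b)=t_{a_1}\Delta(b)t_{a_1}^{-1}=\Delta(t_{a_1}(b)).\qedhere
\]
\end{proof}

\subsection{Additive functions on curves}

A \emph{theta graph} is an embedded graph with two vertices and three edges $e_1,e_2,e_3$, each running from the first vertex to the second. Its \emph{cycles} are the three curves $e_1-e_2$, $e_2-e_3$ and $e_3-e_1$. Let $f$ be a function from the isotopy classes of curves on a surface to an abelian group. We call $f$ \emph{additive} if $f(c^{-1})=-f(c)$ for all $c$, if $f$ vanishes on curves bounding disks, and if its values on the cycles of any theta graph sum to zero.

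\begin{lem}\label{additive}
On a disk with $k$ bands, twisted or not, the values of an additive function $f$ lie in a subgroup generated by $k$ elements.
\end{lem}

\begin{proof}
Close up the core of each band in the disk. We show that the values of $f$ on these $k$ curves generate all values. Let $W$ be the union of the cocores of the bands. Take a curve $c$ transverse to $W$ and induct on $m=|c\cap W|$. If $m\leq 1$, then $c$ bounds a disk or is isotopic to one of the $k$ curves or its reverse.

If $m\geq 2$, then cutting along $W$ turns $c$ into $m$ disjoint chords of a disk. Join two different chords by an arc in this disk whose interior misses $c$. Together with $c$, the arc forms a theta graph. One of its cycles is $c^{\pm1}$, and each of the other two meets $W$ fewer than $m$ times.
\end{proof}

For a one-sided curve $c$, let $c^2$ be the boundary of a M\"obius band around $c$, directed in the same sense as $c$. For curves on $S$ define
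\[
\tau(c)=\begin{cases}
[c,\theta]+[c,-\theta]&\text{if $c$ is two-sided},\\
[c^2,\theta]&\text{if $c$ is one-sided}.
\end{cases}
\]
By Lemma~\ref{rel}(b), this does not depend on $\theta$. The definition imitates the transfer to the orientation double cover.

\begin{lem}\label{tau}
The function $c\mapsto[c]$ is additive on every oriented subsurface of $S$, and $\tau$ is additive on $S$.
\end{lem}

\begin{proof}
By Lemma~\ref{rel}(a), only the condition on theta graphs needs proof. Let $T$ be a regular neighborhood of a theta graph, so that $\chi(T)=-1$.

Suppose first that $T$ is orientable, and give it either orientation. If $T$ is a pair of pants, the cycles are parallel to its boundary components, and Lemma~\ref{rel}(c) applies. Otherwise $T$ is a one-holed torus. Then two of the cycles are isotopic to curves $a$, $b$ as in Lemma~\ref{rel}(d). The third has homology class $-(a+b)$ in $T$, so it is isotopic to the reverse of $t_a(b)$. This proves the first assertion. Summing over the two orientations of $T$ gives the condition for $\tau$.

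Now suppose that $T$ is non-orientable. Then two of the cycles, $u$ and $v$, are one-sided, and the third, $c$, is two-sided. There are two cases.
\begin{itemize}
\item \emph{The edge outside $c$ has both ends on the same side of $c$.} Then $T\cong N_{1,2}$. One boundary component is parallel to $c$; call the other one $e$. Removing a M\"obius band around $u$ leaves a pair of pants bounded by $e,c,u^2$. Removing one around $v$ instead leaves a pair of pants bounded by $e,c,v^2$.
\item \emph{Its ends are on opposite sides of $c$.} Then $T\cong N_{2,1}$; let $e=\partial T$. Cutting along $c$ gives a pair of pants bounded by $e,c,c$. The curves $u$ and $v$ share a single edge, so can be perturbed to cross at most once. Modulo $2$ we have $u\cdot v=u\cdot u+u\cdot c=0$, so they become disjoint. Removing M\"obius bands around both leaves a pair of pants bounded by $e,u^2,v^2$.
\end{itemize}
In either case, orient the two pairs of pants so that they agree along $e$, and subtract the two relations given by Lemma~\ref{rel}(c). The term for $e$ cancels. Using (a) and (b), we obtain an identity
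\begin{equation}\label{signs}
\pm\tau(u)\pm\tau(v)\pm[c,\theta']\pm[c,\theta'']=0
\end{equation}
for certain signs and certain orientations $\theta'$, $\theta''$.

We determine these in the orientation double cover $\widetilde T$ of $T$. An orientation of the neighborhood of a two-sided curve in $T$ selects one of its two lifts. The homology classes of these lifts also satisfy (a), (b) and (c), because an oriented pair of pants lifts to $\widetilde T$ and a M\"obius band is covered by an annulus. So \eqref{signs} remains true in $H_1(\widetilde T;\Z)$ when $\tau(u),\tau(v)$ are replaced by the preimages $\tilde u,\tilde v$ of $u,v$, and $[c,\pm\theta]$ by the lifts $c^{\pm}$ of $c$.

Since $u+v+c=0$ as a $1$-chain, we have $\tilde u+\tilde v+c^++c^-=0$. Moreover $\tilde u,c^+,c^-$ are linearly independent: $\widetilde T$ deformation retracts to the preimage of the theta graph, in which $c^+$ and $c^-$ are disjoint circles and $\tilde u$ uses an edge lying in neither. Every linear relation among the four classes is therefore a multiple of this one. Hence, up to an overall sign, \eqref{signs} reads
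\[
\tau(u)+\tau(v)+[c,\theta]+[c,-\theta]=0.\qedhere
\]
\end{proof}

\subsection{Counting generators}

\begin{lem}\label{count}
The group $A$ is generated by $2r-1$ elements.
\end{lem}

\begin{proof}
Let $\Sigma\subset S$ be the union of the disk and the $r-1$ untwisted bands, with a fixed orientation. By Lemmas~\ref{additive} and~\ref{tau}, some subgroup $A_0\subset A$ with $r+(r-1)$ generators contains $\tau(c)$ for all curves $c$ on $S$, and $[c]$ for all curves $c$ on $\Sigma$. Let $w$ be the cocore of the twisted band, and let $c$ be a two-sided curve transverse to $w$. We prove that $[c,\theta]\in A_0$ by induction on $|c\cap w|$.

If $c$ misses $w$, we may isotope it into $\Sigma$. Then $[c,\theta]$ equals $[c]$ or $\tau(c)-[c]$.

Suppose that $c$ meets $w$. Cutting $S$ along $w$ gives an orientable surface. Because the band is twisted, the fundamental chain of this surface has boundary $\pm2w$ modulo $\partial S$. Thus $2w=0$ in $H_1(S,\partial S;\Z)$. Choosing a side of $c$ and counting crossings with signs defines a homomorphism $H_1(S,\partial S;\Z)\to\Z$, which must vanish on $w$. So two consecutive crossings along $w$ have opposite signs. The subarc $w_0$ of $w$ between them has both ends on the same side of $c$.

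A regular neighborhood of $c\cup w_0$ is therefore a pair of pants or a copy of $N_{1,2}$. One of its boundary components is parallel to $c$. The rest of its boundary is isotopic to the result of surgery on $c$ along $w_0$, which meets $w$ in $|c\cap w|-2$ points. In the case of $N_{1,2}$, remove a M\"obius band around a one-sided curve $u$ to get a pair of pants; the new boundary component has class $\pm\tau(u)\in A_0$. In both cases, Lemma~\ref{rel}(c) and the inductive hypothesis give $[c,\theta]\in A_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
Let $K$ be the kernel of the surjection $L/\langle d\rangle\to P/\langle t_{\partial D}\rangle$ induced by $\varphi$. By \eqref{central}, $K$ is central. By Lemma~\ref{birman}, the quotient is free of rank $2r-1$. So the extension is a direct product, and
\[
A\cong K\oplus\Z^{2r-1}.
\]
Lemma~\ref{count} gives a surjection $\Z^{2r-1}\to A$. Its composite with the projection to $\Z^{2r-1}$ is onto, hence an isomorphism, and this forces $K=0$. Therefore $L\cap\ker\varphi\subset\langle d\rangle$. Since $\varphi(d)$ has infinite order, $L\cap\ker\varphi$ is trivial.
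\end{proof}

\end{document}
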